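# Products of Koornwinder polynomials and asymptotic saturation

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The Koornwinder polynomials $P_\lambda$ [Ko] form a six-parameter basis of the symmetric Laurent polynomials in $n$ variables. The work of van Diejen and Sahi's duality theorem [S] settled Macdonald's conjectures on their norms and special values. The next basic question concerns their multiplication: which terms occur in
$$P_\lambda P_\mu=\sum_\nu c_{\lambda\mu}^{\nu}(n)\,P_\nu\ ?$$
Yamaguchi [Y] has expressed the coefficients as sums over alcove walks, but these sums have cancellations.

For Schur functions the answer is the saturation theorem of Knutson and Tao [KT]: every integral solution of Horn's inequalities occurs. Let us call a triple of partitions *admissible* if it satisfies the corresponding inequalities of type $C$. For the characters of the symplectic and orthogonal groups, which are specializations of the $P_\lambda$, there is a further obstruction, and it does not disappear under dilation. The triple $(2),(2),(2,1)$ is admissible, yet none of its odd multiples occurs for any of these groups, in any rank. Accordingly, the known saturation theorems either double the weights, as in [BK], or impose a congruence on them. The latter is the case for Min's theorem in the stable range [Mi] and for the recent theorem on $\mathrm{Spin}(2n)$ [O].

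In this paper we show that Koornwinder polynomials have no obstruction of this kind.

**1.1. THEOREM.** *Let $(\lambda,\mu,\nu)$ be a nonzero admissible triple of partitions with at most $r$ parts. Then for every sufficiently large integer $m$, even or odd, we have*
$$c_{m\lambda,\,m\mu}^{\,m\nu}(n)\neq0$$
*for all $n\ge r$, with at most $m(|\lambda|+|\mu|+|\nu|)$ exceptions.*

No regularity is assumed, and the triple may lie on any face of the cone of admissible triples. We also show that for triples with at most two rows one may take $m=1$.

We expect that $m=1$ always suffices and that there are no exceptional $n$. We have not proved this, and so our result falls short of a full saturation theorem. We prove the converse, that admissibility is necessary, only for the specialization to real Grassmannians.

The paper is organized as follows. After recalling the facts we need, we reduce the problem to the nonvanishing of the mean of a semi-invariant polynomial under the Wishart law. In the Gaussian approximation this mean vanishes for odd weight, and the first correction is governed by the cubic $\operatorname{tr}X^3$. The main step is to show that this cubic cannot vanish identically on a real fiber of the moment map of odd weight. We then construct semi-invariants concentrated at a maximum of the cubic, and apply Laplace's method.

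The Wishart integral is a matrix analog of the Laguerre integrals of Even and Gillis [EG]. The passage between semi-invariants and the moment map goes back to Kempf and Ness [N], and asymptotics like those in Section 5 appear in [FW].

## 2. Preliminaries

Throughout, $\tau=(\lambda,\mu,\nu)$ is a nonzero triple of partitions with at most $r$ parts. We write $|\tau|=|\lambda|+|\mu|+|\nu|$ and $c(\tau;n)=c_{\lambda\mu}^\nu(n)$.

2.1. *Koornwinder polynomials.* We use the parameters $q,t,a,b,c,d$ of [S, §2]. The coefficients of $P_\lambda$ are regular at the parameter values below when $0<q<1$; see [Ko], [M], [SK]. Hence $c(\tau;n)\ne0$ as soon as one of the following specializations or limits of it is nonzero.

(i) For $t=q$ and $(a,b,c,d)=(q^{1/2},-q^{1/2},q,-q)$, the $P_\lambda$ are the characters of $\mathrm{Sp}(2n)$. With $d=-1$ instead, they are the characters of $\mathrm{SO}(2n+1)$.

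(ii) Let $N>2n$, $t=q^{1/2}$ and $(a,b,c,d)=(q^{1/2},-q^{1/2},q^{(N-2n)/2},-1)$. As $q\to1$, the $P_\lambda$ tend to Jacobi polynomials of type $BC_n$. These are nonzero multiples of the zonal spherical functions $\varphi_\lambda$ of the Grassmannian $\mathrm{Gr}(n,N)$ of $n$-planes in $\mathbb R^N$ [JC].

We also recall from [JC] that
$$L^2(\mathrm{Gr}(n,N))=\bigoplus_{\ell(\lambda)\le n}V_\lambda,$$
where $V_\lambda$ is irreducible with highest weight $2\lambda$ and contains $\varphi_\lambda$.

2.2. *Semi-invariants.* We regard $3r\times3r$ matrices as $3\times3$ block matrices, and write $S_{\rm d}$ and $S_{\rm o}$ for the block diagonal and off-diagonal parts of $S$. Let $\mathcal X$ be the space of real symmetric $X$ with $X_{\rm d}=0$, with the form $\langle X,Y\rangle=\operatorname{tr}XY$.

Put $\Lambda=\operatorname{diag}(\lambda,\mu,\nu)$ and
$$\Delta_\tau(S)=\Delta_\lambda(S_{11})\Delta_\mu(S_{22})\Delta_\nu(S_{33}),$$
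where $\Delta_\lambda$ is the product over $j$ of the $j$th leading principal minor raised to the power $\lambda_j-\lambda_{j+1}$.

Let $B$ be the group of lower triangular matrices in $\mathrm{GL}_r^3$. Let $\mathcal O_\tau$ be the space of real polynomials $\Theta$ on $\mathcal X$ satisfying
$$\Theta(bXb^T)=\Delta_\tau(b)\,\Theta(X),\qquad b\in B.$$
These are homogeneous of degree $|\tau|/2$. By the Cauchy identity, $\dim\mathcal O_\tau$ is the Newell–Littlewood number
$$N_\tau=\sum_{\alpha,\beta,\gamma}LR^\lambda_{\alpha\gamma}\,LR^\mu_{\alpha\beta}\,LR^\nu_{\beta\gamma},$$
where the $LR$ are Littlewood–Richardson coefficients. This is also the tensor product multiplicity for symplectic and orthogonal groups of large rank [Koi].

*Definition.* The triple $\tau$ is *admissible* if $N_{k\tau}>0$ for some $k\geq 1$.

By [GORY], this holds if and only if there are three elements of the compact Lie algebra of type $C_r$, with sum zero, whose spectra are $\lambda,\mu,\nu$. The defining inequalities are listed there.

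## 3. Reduction to a Wishart integral

Let $W=\sum_{a=1}^nw_aw_a^T$, where the $w_a$ are independent standard Gaussian vectors in $\mathbb R^{3r}$. For small symmetric $Y$ we have

$$\mathbb E\,e^{\operatorname{tr}YW}=\det(1-2Y)^{-n/2}.\tag{1}$$

For a polynomial $\Theta$ on $\mathcal X$, put $\mathcal M_n(\Theta)=\mathbb E\,\Theta(W_{\rm o})$. By (1), this is a polynomial in $n$ of degree at most $\deg\Theta$.

**3.1. THEOREM.** *Let $n\ge r$, and suppose that $\mathcal M_n(\Theta)\ne0$ for some $\Theta\in\mathcal O_{2\tau}$. Then $\int\varphi_\lambda\varphi_\mu\varphi_\nu\neq0$ on $\mathrm{Gr}(n,N)$ for all large $N$. In particular $c(\tau;n)\ne0$.*

*Proof.* The reproducing kernel of $V_\lambda$ is $K_\lambda(x,y)=\sum_i e^\lambda_i(x)e^\lambda_i(y)$, for a real orthonormal basis $e_i^\lambda$. Hence
$$\iint K_\lambda K_\mu K_\nu=\sum_{i,j,k}\Big(\int e_i^\lambda e_j^\mu e_k^\nu\Big)^2 .$$
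The left side is a nonzero multiple of $\int\varphi_\lambda\varphi_\mu\varphi_\nu$. It therefore suffices to find functions in $V_\lambda,V_\mu,V_\nu$ whose product has nonzero integral.

We identify a plane with its orthogonal projection $P$. Let $Z_1$ be a complex $N\times r$ matrix with $Z_1^TZ_1=0$. Then the function $\Delta_\lambda(Z_1^TPZ_1)$ lies in $V_\lambda$. Indeed, if $Z_1$ has rank $r$, it is a highest weight vector of weight $2\lambda$ for a suitable Borel subgroup, and the general case follows by continuity.

Given $Y\in\mathcal X$, choose a complex square matrix $Z=(Z_1,Z_2,Z_3)$ with $Z^TZ=Y$, and extend it by zero rows. Then $\Delta_\tau(Z^TPZ)$ is a product of the required kind. As $N\to\infty$, the upper left $3r\times3r$ corner of $NP$ converges to $W$ in all moments. Thus
$$N^{|\tau|}\int\Delta_\tau(Z^TPZ)\,dP\longrightarrow I(Y):=\mathbb E\,\Delta_\tau(Z^TWZ),$$
and it remains to prove that $I\not\equiv0$.

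For a polynomial $f$, let $f(\partial)$ denote the constant coefficient operator attached to $f$ by the trace form. Let $D$ range over block diagonal symmetric matrices. By (1),
$$I(Y)=\Delta_\tau(\partial_D)\det(1-2DY)^{-n/2}\big|_{D=0}.$$
Now consider the polynomial
$$J(D)=\Theta(\partial_Y)\det(1-2DY)^{-n/2}\big|_{Y=0}.$$
For $D=bb^T$ with $b\in B$, formula (1) gives
$$J(D)=\mathbb E\,\Theta(bW_{\rm o}b^T)=\Delta_{2\tau}(b)\,\mathcal M_n(\Theta)=\Delta_\tau(D)\,\mathcal M_n(\Theta).$$
Such $D$ fill an open set, so $J=\mathcal M_n(\Theta)\Delta_\tau$. Therefore
$$\Theta(\partial)I=\Delta_\tau(\partial)J=\mathcal M_n(\Theta)\cdot\Delta_\tau(\partial)\Delta_\tau .$$
The last factor is the squared Fischer norm of $\Delta_\tau$, which is positive. $\square$

## 4. The cubic

In this section we allow blocks of different sizes. Thus $V=V_1\oplus V_2\oplus V_3$ is a Euclidean space with $\dim V_i=n_i$, and $\Lambda$ is a block diagonal symmetric matrix with nonnegative *integer* eigenvalues.

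*Definition.* We put $T(X)=\operatorname{tr}X^3$ and
$$\Sigma(\Lambda)=\{X=X^T:\ X_{\rm d}=0,\ (X^2)_{\rm d}=\Lambda\}.$$

This set is compact and is stable under $X\mapsto-X$.

**4.1. LEMMA.** *If $\tau$ is admissible and $\Lambda=\operatorname{diag}(\lambda,\mu,\nu)$, then $\Sigma(\Lambda)$ is nonempty.*

*Proof.* Take a nonzero $\Theta\in\mathcal O_{k\tau}$, and let $X$ maximize $\log|\Theta(X)|-\frac k4\|X\|^2$. Differentiating along $B$, we get $\operatorname{tr}\xi(\Lambda-X^2)=0$ for all $\xi\in\operatorname{Lie}B$. Since $(\Lambda-X^2)_{\rm d}$ is symmetric, it vanishes. $\square$

The following result is what overcomes the parity obstruction.

**4.2. THEOREM.** *If $\operatorname{tr}\Lambda$ is odd and $\Sigma(\Lambda)$ is nonempty, then $T$ takes a positive value on $\Sigma(\Lambda)$.*

*Proof.* We argue by induction on $\dim V$, and write $\Sigma=\Sigma(\Lambda)$. Note that a block diagonal matrix which commutes or anticommutes with some $X\in\Sigma$ commutes with $\Lambda$.

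Suppose first that some $X\in\Sigma$ commutes with a block diagonal orthogonal projection other than $0$ and $1$. Then $(X,\Lambda)$ splits into two summands, and $\Lambda$ has odd trace on one of them. By induction we may replace that summand of $X$ by one with $T>0$. We then choose the sign of the other summand so that it has $T\ge0$, and we are done.

We may thus assume:

$(*)$ for each $X\in\Sigma$, every block diagonal symmetric matrix commuting with $X$ is scalar.

Suppose the assertion fails, so that $T\equiv0$ on $\Sigma$. Put
$$e=\sum_{i<j}n_in_j,\qquad s=\sum_i n_i(n_i+1)/2 .$$
Below, unindexed sums run over the eigenspaces of $\Lambda$ in $V_1,V_2,V_3$. We write $l$ for the eigenvalue and $p$ for the dimension of such an eigenspace. Let $O$ be the centralizer of $\Lambda$ in $\prod \mathrm O(V_i)$.

*Step 1: the dimension of $\Sigma$.* The adjoint of the differential of $X\mapsto(X^2)_{\rm d}$ sends a block diagonal symmetric $H$ to $HX+XH$. Suppose this vanishes for some $H\ne0$. Then $H^2$ is scalar by $(*)$, and we may assume $H^2=1$. Also $\operatorname{tr}H\Lambda=\operatorname{tr}HX^2=0$, which makes $\operatorname{tr}\Lambda$ even. Hence there is no such $H$, and $\Sigma$ is a manifold of dimension $e-s$.

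Similarly, a nonzero block diagonal skew matrix commuting with $X$ would be a multiple of a complex structure, and would again make $\operatorname{tr}\Lambda$ even. So $O$ acts on $\Sigma$ with finite stabilizers, and $e-s\ge\sum p(p-1)/2$. Since $\sum p=\sum_i n_i$, this says that $2e\geq\sum_i n_i^2+\sum p^2$. Thus

$$(\dim V)^2=\sum_i n_i^2+2e\le4e-\sum p^2 .\tag{2}$$

*Step 2: Lagrange multipliers.* Each $X\in\Sigma$ is a critical point of $T|_\Sigma$. Hence
$$(X^2)_{\rm o}=HX+XH$$
for some block diagonal symmetric $H$. Put $Z=X-H$. Then $Z^2=\Lambda+H^2$ is block diagonal. It commutes with $Z$, hence with $Z_{\rm o}=X$, and so by $(*)$ it is a scalar $d>0$.

Let $a$ and $b$ be the multiplicities of the eigenvalues $\sqrt d$ and $-\sqrt d$ of $Z$. On an eigenspace of $\Lambda$, the matrix $H$ has eigenvalues $\pm\sqrt{d-l}$, with multiplicities $p_\pm$. If $l=d$, we take $p_+=p$ and $p_-=0$. Put $\delta=p_+-p_-$. The relations $\operatorname{tr}X=0$ and $0=T(X)=2\operatorname{tr}H\Lambda$ become

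$$(a-b)\sqrt d+\sum\delta\sqrt{d-l}=0,\qquad \sum\delta\, l\sqrt{d-l}=0 .\tag{3}$$

For fixed $a$, $b$ and $\delta$'s, the first equation has finitely many solutions $d$. Otherwise it would hold identically in $d$. The functions $\sqrt{d-l}$ for distinct $l$ are linearly independent, so every positive eigenvalue of $\Lambda$ would then have even multiplicity, which is impossible. It follows that, as $X$ varies, $H$ lies in finitely many $O$-orbits.

*Step 3: a second count.* Fix $H$, $a$, $b$. The symmetric matrices with eigenvalues $\pm\sqrt d$ of multiplicities $a,b$ form a Grassmannian of dimension $ab$. The map $Z\mapsto Z_{\rm d}$ sends it to an affine space of dimension $s-1$, since the trace is fixed.

The annihilator of the image of the differential consists of the block diagonal symmetric matrices commuting with $Z$. By $(*)$, the map is therefore a submersion at our points $Z=X-H$. So the $X\in\Sigma$ with the given $H,a,b$ lie in a manifold of dimension $ab-s+1$.

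The $O$-orbit of $H$ has dimension $\sum p_+p_-$. Since finitely many orbits account for all of $\Sigma$, at least one of them satisfies
$$e\le ab+1+\sum p_+p_- .$$
We multiply by $4$, substitute $4ab=(\dim V)^2-(a-b)^2$ and $4p_+p_-=p^2-\delta^2$, and use (2). This gives

$$(a-b)^2+\sum\delta^2\le4 .\tag{4}$$

*Step 4: conclusion.* For this orbit, form a list of real numbers $x$ consisting of $|a-b|$ copies of $\operatorname{sgn}(a-b)\sqrt d$ and, for each eigenspace, $|\delta|$ copies of $\operatorname{sgn}(\delta)\sqrt{d-l}$.

The length of the list is congruent to $2\dim V$ modulo $2$, so it is even. By (4) it is at most $4$. By (3) we have $\sum x=\sum x^3=0$. For four numbers with sum zero,
$$x_1^3+x_2^3+x_3^3+x_4^3=3(x_1+x_2)(x_1+x_3)(x_1+x_4).$$
Hence in all cases the list splits into pairs $\{x,-x\}$.

The numbers $d-x^2$ are integers, so their sum is even. But this sum is $\sum|\delta|\,l$, which is congruent to $\sum p\,l=\operatorname{tr}\Lambda$ modulo $2$. This is a contradiction. $\square$

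## 5. Peak semi-invariants

We return to an admissible triple $\tau$, with $\Lambda=\operatorname{diag}(\lambda,\mu,\nu)$. Let $\mathbb S$ be the unit sphere of $\mathcal X$. Choose $X_0\in\mathbb S$ such that $\sqrt{|\tau|}\,X_0$ maximizes $T$ on $\Sigma(\Lambda)$.

Let $K=\mathrm U(r)^3$, and let $K_\tau$ be the centralizer of $\Lambda$ in $K$. On $K$ we have $|\Delta_\tau|\le1$, with equality exactly on $K_\tau$. Moreover $\Delta_\tau(uv)=\Delta_\tau(u)\Delta_\tau(v)$ for $u\in K_\tau$ and $v\in K$.

**5.1. LEMMA.** *Suppose that $u\in K_\tau$ and $uX_0u^T=X_0$. Let $\pi$ be the projection onto the $(-1)$-eigenspace of $u$. Then $\Delta_\tau(u)=(-1)^{\operatorname{tr}\pi\Lambda}$.*

*Proof.* Let $\pi_z$ be the spectral projections of $u$. Then $\Delta_\tau(u)=\prod_z z^{w_z}$, where $w_z=\operatorname{tr}\pi_z\Lambda$ is an integer. From $uX_0=X_0\bar u$ we get $\pi_zX_0=X_0\overline{\pi_{\bar z}}$. Therefore
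$$w_z=|\tau|\operatorname{tr}\pi_zX_0^2=|\tau|\operatorname{tr}\overline{\pi_{\bar z}}X_0^2=w_{\bar z},$$
and the nonreal eigenvalues cancel in pairs. $\square$

*Definition.* For $u\in K$, $X\in\mathcal X$ and $j\ge1$, we put
$$\psi(u,X)=\langle uXu^T,X_0\rangle^{|\tau|}\,\Delta_{2\tau}(u^{-1}),\qquad g_j(X)=\int_K\psi(u,X)^j\,du .$$
For $X\in\mathbb S$, we put
$$h(X)=\frac1{|\tau|}\log\max_{u\in K}|\psi(u,X)|\in[-\infty,0].$$

The substitution $u\mapsto\bar u$ shows that $g_j$ is real. The integral over $K$ of a regular function on $\mathrm{GL}_r(\mathbb C)^3$ is invariant under complex translations. So we may substitute $u\mapsto ub^{-1}$ for $b\in B$, and this shows that $g_j\in\mathcal O_{2j\tau}$.

Clearly

$$|g_j(X)|\le e^{j|\tau|h(X)},\qquad X\in\mathbb S .\tag{5}$$

The function $\psi$ is unchanged when $u$ is multiplied by a scalar of modulus one. Up to such a scalar, for $X\in\mathbb S$ we have

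$$|\psi(u,X)|=1\iff u\in K_\tau\ \text{ and }\ uXu^T=X_0 .\tag{6}$$

**5.2. PROPOSITION.** *We have $g_j(X_0)>0$ for all large $j$, and $g_j(X_0)^{1/j}\to1$.*

*Proof.* We can write $\psi(u,X_0)=(uv,v)$, where $v$ is a unit vector in a finite-dimensional unitary representation of $K$. Namely, $v$ is the tensor product of $X_0^{\otimes|\tau|}$ with the dual of a highest weight vector of weight $2\tau$. For $\xi\in\operatorname{Lie}K$ we have
$$(\xi v,v)=2|\tau|\operatorname{tr}\xi X_0^2-2\operatorname{tr}\xi\Lambda=0,$$
and so
$$(e^\xi v,v)=1-\tfrac12\|\xi v\|^2+O(\|\xi\|^3).$$

By (6) and Lemma 5.1, $|(uv,v)|=1$ implies $uv=v$. Thus on the compact manifold $Kv$, the function $(\cdot\,,v)$ has modulus less than $1$ away from $v$, and at $v$ it has a critical point with real negative definite Hessian. Laplace's method gives $g_j(X_0)\sim Cj^{-\dim(Kv)/2}$ with $C>0$. $\square$

Fix $j_0$ such that $g_j(X_0)>0$ for $j\ge j_0$, and put
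$$U=\{X\in\mathbb S:\ g_{j_0}(X)>0,\ g_{j_0+1}(X)>0\}.$$
The functions $g_j$ may also peak outside $U$, with the wrong sign. We now show that the cubic distinguishes those points from $X_0$.

**5.3. PROPOSITION.** *If $X\in\mathbb S\setminus U$ and $h(X)=0$, then $T(X)<T(X_0)$.*

*Proof.* By (6) there is $u\in K_\tau$ with $uXu^T=X_0$. Since $X$ and $X_0$ are real, we also have $X=u^TX_0u$. Hence $\sigma=uu^T$ satisfies $\sigma X_0\sigma=X_0$.

The matrix $\sigma\in K_\tau$ is symmetric and unitary, so its spectral projections are real, and $X_0$ maps its $z$-eigenspace to its $\bar z$-eigenspace. In particular, the projection $\pi$ onto its $(-1)$-eigenspace commutes with $X_0$. Put $X_-=\pi X_0$ and $w=\operatorname{tr}\pi\Lambda$.

A change of variable in the integral defining $g_j$, together with Lemma 5.1, gives
$$g_j(X_0)=\Delta_\tau(u)^{2j}g_j(X)=\Delta_\tau(\sigma)^jg_j(X)=(-1)^{jw}g_j(X).$$
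As $X\notin U$, the integer $w$ is odd.

Now $\sqrt{|\tau|}\,X_-$ belongs to $\Sigma(\Lambda|_{\operatorname{im}\pi})$. It maximizes $T$ there, since otherwise we could improve $X_0$ by replacing this summand. By Theorem 4.2, we get $T(X_-)>0$.

Define $\sigma^{1/2}$ by taking the principal square root, with $\sqrt{-1}=i$. Then $o=\sigma^{-1/2}u$ is both unitary and orthogonal, and
$$oXo^T=\sigma^{-1/2}X_0\,\sigma^{-1/2}=X_0-2X_- .$$
Therefore $T(X)=T(X_0)-2T(X_-)<T(X_0)$. $\square$

## 6. Saturation

For a positive definite $3r\times3r$ matrix $S$, let
$$R(S)=\operatorname{tr}S-3r-\log\det S .$$
For $X\in\mathbb S$ and $\varepsilon>0$, define
$$\phi_\varepsilon(X)=\max\{\log s-\varepsilon^{-2}R(S):\ S>0,\ S_{\rm o}=sX,\ s>0\}.$$

**6.1. LEMMA.** *As $\varepsilon\to0$ we have, uniformly on $\mathbb S$,*
$$\phi_\varepsilon(X)=\log\varepsilon-\tfrac12+\tfrac\varepsilon3\,T(X)+o(\varepsilon).$$

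*Proof.* Write $S=1+\varepsilon E$, where $E=s'X+D$ and $D$ is block diagonal. We have $R(S)\ge c\min(\|S-1\|^2,\|S-1\|)$ for some $c>0$, so the maximizing $E$ stay in a bounded set. On such a set, the function to be maximized is
$$\log\varepsilon+\Big[\log s'-\tfrac12\big(s'^2+\|D\|^2\big)\Big]+\tfrac\varepsilon3\operatorname{tr}E^3+O(\varepsilon^2).$$
The bracket is independent of $X$ and attains its maximum $-\frac12$ only at $s'=1$, $D=0$. So the maximizers tend to this point uniformly, and the lemma follows. $\square$

**6.2. THEOREM.** *If $\tau$ is admissible, then for every sufficiently large $m$ there is $\Theta\in\mathcal O_{2m\tau}$ for which the polynomial $n\mapsto\mathcal M_n(\Theta)$ is nonzero.*

*Proof.* By Proposition 5.3 and compactness, there is $\eta>0$ such that every $X\in\mathbb S\setminus U$ satisfies $h(X)\le-\eta$ or $T(X)\le T(X_0)-\eta$. By Lemma 6.1, we may fix a small $\varepsilon$, with $\varepsilon^{-2}$ an integer, such that
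$$\sup_{\mathbb S\setminus U}\,(h+\phi_\varepsilon)<\phi_\varepsilon(X_0).$$
By Proposition 5.2, we may then fix $j\geq j_0$ such that

$$\sup_{\mathbb S\setminus U}\,(h+\phi_\varepsilon)<\frac{\log g_j(X_0)}{j|\tau|}+\phi_\varepsilon(X_0).\tag{7}$$

Put $\kappa=2j|\tau|\varepsilon^{-2}$, and for $S>0$ let
$$F(S)=g_j(S_{\rm o})^2\,e^{-\kappa R(S)} .$$
This function tends to zero at the boundary of the cone and decays exponentially at infinity. So it attains its positive maximum on a compact set. If $S_{\rm o}=sX$ with $s>0$ and $X\in\mathbb S$, then
$$\frac{\log F(S)}{2j|\tau|}=\frac{\log|g_j(X)|}{j|\tau|}+\log s-\varepsilon^{-2}R(S).$$
By (5) and (7), every maximum point of $F$ has $X\in U$.

Each residue class modulo $2j$ contains an integer $m_0=xj_0+y(j_0+1)$ with $x,y\ge0$. The polynomial $\Theta_0=g_{j_0}^x\,g_{j_0+1}^y$ lies in $\mathcal O_{2m_0\tau}$, and $\Theta_0(S_{\rm o})$ is positive at every maximum point of $F$.

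Outside a neighborhood of these points, $F$ is bounded by a constant smaller than its maximum. Since $\Theta_0F$ is integrable, it follows that

$$\int_{S>0}\Theta_0(S_{\rm o})\,F(S)^k\,dS>0\qquad\text{for all large }k.\tag{8}$$

For $n\geq 3r$, the law of $W$ has density proportional to
$$\det W^{(n-3r-1)/2}\,e^{-\operatorname{tr}W/2}.$$
Take $n=2\kappa k+3r+1$ and substitute $W=2\kappa kS$. Then the integral (8) is a positive multiple of $\mathcal M_n(\Theta)$, where
$$\Theta=\Theta_0\,g_j^{2k}\in\mathcal O_{2m\tau},\qquad m=m_0+2jk .$$
There are finitely many residue classes, so this covers all large $m$. $\square$

*Proof of Theorem 1.1.* The polynomial $\mathcal M_n(\Theta)$ of Theorem 6.2 has degree at most $m|\tau|$. We apply Theorem 3.1 to $m\tau$ at every $n\geq r$ which is not one of its roots. $\square$

For Grassmannians we also have the converse.

**6.3. COROLLARY.** *The following conditions on $\tau$ are equivalent:*

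(a) *$\tau$ is admissible;*

(b) *for some $m\geq1$ and $n\geq r$, the function $\varphi_{m\nu}$ occurs in $\varphi_{m\lambda}\varphi_{m\mu}$ on $\mathrm{Gr}(n,N)$ for all large $N$;*

(c) *for every large $m$, the conclusion of* (b) *holds for all but finitely many $n$.*

*Proof.* Theorems 3.1 and 6.2 show that (a) implies (c), which clearly implies (b). If (b) holds, then $V_{m\nu}$ occurs in $V_{m\lambda}\otimes V_{m\mu}$. For large $N$ this multiplicity is $N_{2m\tau}$, and we get (a). $\square$

Finally we give two cases in which no dilation is needed. The second includes the example of the introduction.

**6.4. THEOREM.** *Let $\tau$ be admissible. If $|\tau|$ is even, or if $\lambda,\mu,\nu$ have at most two parts, then $c(\tau;n)\ne0$ for all but finitely many $n$.*

*Proof.* Min's theorem [Mi] states that $N_\tau>0$ for admissible $\tau$ of even weight. The first case follows at once from this and 2.1(i).

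Now let $r=2$ and let $|\tau|$ be odd. By [KM], an admissible triple occurs in the tensor products of $\mathrm{SO}(5)$ provided that at least two of its partitions have two nonzero parts. In that case $c(\tau;2)\ne0$. By the existence of the lifted Koornwinder polynomials [R, §7], $c(\tau;n)$ is the value at $t^n$ of a rational function independent of $n\geq 2$. The assertion follows for these triples.

The nonvanishing of $c(\tau;n)$ is symmetric in $\lambda,\mu,\nu$, by orthogonality. So it remains to treat $\lambda=(x)$, $\mu=(y)$, $\nu=(z_1,z_2)$. By the Pieri rule, admissibility means that the integers
$$\alpha=x+y-z_1-z_2,\qquad \beta=y-x+z_1-z_2,\qquad \gamma=x-y+z_1-z_2$$
are nonnegative. They are all odd.

Let $\xi$ be the upper left entry of $X_{12}$, and let $(u_1,u_2)$ and $(v_1,v_2)$ be the first rows of $X_{13}$ and $X_{23}$. Then
$$\Theta=\xi^\alpha u_1^\gamma v_1^\beta\,(u_1v_2-u_2v_1)^{2z_2}\in\mathcal O_{2\tau}.$$

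For $Y\in\mathcal X$, the right side of (1) is
$$\exp\big(n\operatorname{tr}Y^2+\tfrac43n\operatorname{tr}Y^3+\cdots\big).$$
Hence the coefficient of $n^{(|\tau|-1)/2}$ in $\mathcal M_n(\Theta)$ is
$$\mathbb E\big[\xi\,(u_1v_1+u_2v_2)\,\Theta\big],$$
where $\xi$ and the $u_i,v_i$ are now independent standard Gaussians.

Put $\rho^2=u_1^2+v_1^2$ and $f=u_1^{\gamma+1}v_1^{\beta+1}\rho^{2z_2-2}\ge0$. Integrating over $u_2,v_2$, we find that this coefficient equals
$$(2z_2-1)!!\;\mathbb E\,\xi^{\alpha+1}\cdot\mathbb E\big[f\,(\rho^2-2z_2)\big].$$
Since $f$ is homogeneous of degree $\beta+\gamma+2z_2$ in two variables, the last factor is $(\beta+\gamma+2)\,\mathbb Ef$. So the coefficient is positive, and the result follows from Theorem 3.1. $\square$

*Remark.* For $n\geq2$, none of the triples in the last case occurs for classical characters. For $\mathrm{Sp}(2n)$ and $\mathrm{SO}(2n)$ this follows from the action of $-1$. For $\mathrm{SO}(2n+1)$, an invariant of odd degree requires a tensor which is skew in $2n+1\ge5$ indices, whereas the three diagrams have at most four rows in all.
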